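# Spectrum of the Koopman Operator and Global Spectral Expansions for General Ergodic Attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Koopman operator of a real-analytic flow along the stable manifolds of an arbitrary compactly supported ergodic measure. We construct an invariant Hilbert space of observables that are measurable on the attractor and analytic on entire stable manifolds. It can be made to contain any finite set of analytic observables, including the state. Unless the measure lies on an equilibrium or a closed orbit, the spectrum consists exactly of zero and the circles generated by the stable Lyapunov exponents. This is Mezić's product formula, without the hypothesis that principal eigenfunctions exist. We show that no space of the same kind has a smaller spectrum, and we determine when the operator can be of scalar type. We then recover every analytic observable from its spectral components on the whole stable manifold, using explicit weights, at a rate that is optimal in a precise sense. For limit cycles and reducible tori this gives eigenfunction expansions on the whole basin, with resonances and Jordan blocks allowed. Finally, we give a chaotic attractor to which our results apply although it has no off-attractor eigenfunctions.

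## 1 Introduction

The Koopman operator replaces a nonlinear flow by the linear evolution of observables. On an attractor with invariant measure $\mu$ it is unitary on $L^2(\mu)$. The approach to the attractor is harder to describe, because the spectrum depends on the space of observables.

Mezić [1] proposed observables that are square-integrable on the attractor and analytic transversally to it. Building on [2, 3], he obtained two results. The first concerns an attracting manifold with a full set of principal eigenfunctions. On the tensor product of $L^2(\mu)$ with a Fock space in these eigenfunctions, the spectrum is the closure of the product of the on-attractor spectrum and an off-attractor lattice [1, §6]. The second is an eigenfunction expansion for limit cycles and Diophantine tori [1, §§7–9]. It assumes distinct Floquet exponents and, for nonlinear systems, an analytic linearization.

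These results have two limitations. Principal eigenfunctions need not exist, and over a hyperbolic attractor every closed orbit imposes a condition for their existence. Moreover, the Fock space contains only entire functions of the eigenfunctions. The state need not be such a function, and its expansion can diverge on part of the basin [4].

Later work has dealt mainly with equilibria and closed orbits. Kvalheim and Revzen [5] found nearly optimal conditions for existence and uniqueness of global eigenfunctions. The spectrum at fixed points has been analyzed on rigged kernel spaces [6] and on Sobolev-type spaces [7]. Zhu et al. [8] enlarge the domain of convergence of Carleman series by conformal maps. Standard analytic kernel spaces are invariant only under affine dynamics [9, 10]. For general attractors, the product formula is used in [11] under the assumption that the off-attractor operator is spectral.

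Here we remove both limitations. Theorem 4.1 proves the product formula for every aperiodic ergodic measure with a negative Lyapunov exponent, on a space containing any prescribed analytic observables. Theorem 5.1 gives a spectral expansion of every analytic observable on entire stable manifolds. Neither theorem assumes uniform hyperbolicity, reducibility, nonresonance or an arithmetic condition. To our knowledge both are new.

Several tools come from earlier work. Proposition 3.1 is an analytic, continuous-time version of the nonstationary normal forms of [12–15]. Its proof applies the Oseledets theorem to jets, as Melnick does [16]. González-Tokman and Quas [17] found a lattice of Lyapunov exponents for transfer operator cocycles of Blaschke products. The annular structure of weighted shift spectra goes back to Mather; see [18]. Our summation is a truncated form of Mittag-Leffler's method [19]. The main new ingredient is the Hilbert space. It combines a variant of Pesin's Lyapunov norm, having sublinear rather than linear loss, with a weight that carries local spectral estimates to the whole stable manifold.

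Section 2 fixes the setting and Section 3 constructs the spectral bundles. Section 4 treats the function spaces and their spectrum, and Section 5 the global expansion. Section 6 specializes to cycles and tori, Section 7 contains the example, and Section 8 concludes.

## 2 Preliminaries

Let $M\subset\mathbb R^N$ be a real-analytic submanifold, for instance an open set, and let $F$ be a real-analytic vector field on $M$. As in [1], we assume that its flow $S^t$ exists for all time. Let $\mu$ be an ergodic invariant probability measure with compact support, and write $\theta_t=S^t\theta$. We call $\mu$ *aperiodic* if it is not carried by an equilibrium or a closed orbit.

Fix $b<0$ that is not a Lyapunov exponent of $\mu$. Let $\chi_1\ge\dots\ge\chi_n$, $n\ge1$, be the exponents below $b$, with multiplicity. With $\mathbb N=\{0,1,\dots\}$, set

$$\Lambda=\{m\cdot\chi:m\in\mathbb N^n\},\qquad W_\theta=\Big\{x\in M:\limsup_{t\to\infty}\tfrac1t\log|S^tx-\theta_t|<b\Big\}.$$

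The set $\Lambda$ is discrete. An *observable* is a measurable family $g=(g_\theta)$ of complex functions on the sets $W_\theta$, and

$$(U^tg)_\theta=g_{\theta_t}\circ S^t .$$

Every function on $M$ defines an observable by restriction.

For a normally hyperbolic attracting manifold, take $b$ between the normal and tangential exponents. The $W_\theta$ are then the isochrons, and observables are functions on the basin, defined on almost every isochron. For other attractors different base points may share a stable manifold, and our decomposition depends on the base point.

### 2.1 Stable manifolds

The stable manifold theorem [20, 21] gives an invariant set $X$ of full measure with the following properties. For $\theta\in X$, the set $W_\theta$ is an injectively immersed $n$-manifold. Near $\theta$ it is the graph of a 1-Lipschitz map, measurable in $\theta$, over a ball of radius $r_0(\theta)\le1$ in its tangent space. Here $r_0(\theta_t)\ge e^{-\epsilon|t|}r_0(\theta)$, with $\epsilon>0$ as small as we wish. For large $t$, the map $S^t$ carries any given compact subset of $W_\theta$ into the graph at $\theta_t$, within distance $e^{bt}$ of $\theta_t$.

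The local statements also apply to the holomorphic extension of the flow near $\operatorname{supp}\mu$. The resulting graphs are invariant under conjugation. They are holomorphic because their tangent spaces, which consist of the vectors with exponent below $b$, are complex. Rescaling them to the unit ball $\mathbb B\subset\mathbb C^n$ gives measurable charts $\kappa_\theta$ and constants $0<c<1$, $0<a<|b|$ with these properties.

**(C1)** The map $\kappa_\theta$ is a holomorphic embedding of $\mathbb B$ with $|\kappa_\theta(y)-\theta|\le2|y|$. Its real points parametrize a neighborhood of $\theta$ in $W_\theta$.

**(C2)** For $|t|\le1$ we have $S^t\circ\kappa_\theta=\kappa_{\theta_t}\circ G^t_\theta$, with $G_\theta^t:c\mathbb B\to\mathbb B$ holomorphic. The cocycle $DG^t_\theta(0)$ has exponents $\chi_i$.

**(C3)** Every point of $W_\theta$ has a neighborhood $O$ in the complexification of $W_\theta$ such that $S^tO\subset\kappa_{\theta_t}(e^{-at}\mathbb B)$ for all large $t$.

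In (C2), $G^t_\theta$ is defined by projecting onto the tangent space at $\theta_t$. The identity holds near $0$, hence on $c\mathbb B$. Rescaling leaves the exponents unchanged by Lemma 2.1 below.

Any charts satisfying (C1)–(C3) may be used. We shrink $X$ to smaller invariant sets of full measure when needed. All objects below are measurable in $\theta$, being obtained from Taylor coefficients by countably many operations or by essential suprema in $t$.

### 2.2 Slowly varying functions

**Lemma 2.1.** *Let $T$ be invertible and preserve $\mu$. If $\phi$ is finite and measurable and $\phi\circ T-\phi$ is bounded on one side, then $\phi(T^k\theta)=o(|k|)$ almost everywhere.*

*Proof.* By Birkhoff's theorem, $\phi\circ T^k/k$ converges almost everywhere in $[-\infty,\infty]$ as $k\to\pm\infty$. It tends to $0$ in measure, so the limits are $0$. ∎

**Lemma 2.2.** *Let $\phi(\theta,t)$ be measurable. Suppose that for almost every $\theta$ it is locally bounded in $t$ and is $o(|t|)$. Then there is an even subadditive function $\eta$, independent of $\theta$, with*

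$$0\le\eta(t)\le|t|/2,\qquad \eta(t)=o(|t|),\qquad \operatorname*{ess\,sup}_t\,(\phi(\theta,t)-\eta(t))<\infty\ \text{ a.e.}$$

*Proof.* Let $c_j(\theta)=\operatorname{ess\,sup}_t(\phi(\theta,t)-|t|/(2j))<\infty$. Put $b_1=0$, and for $j\ge2$ choose $b_j\ge0$ with $\mu(c_j>b_j)<2^{-j}$. The function $\eta(t)=\inf_j(b_j+|t|/(2j))$ is concave and nondecreasing on $[0,\infty)$ and vanishes at $0$, so it is subadditive. By the Borel–Cantelli lemma, $\sup_j(c_j-b_j)$ is finite almost everywhere, and it bounds $\phi-\eta$. ∎

## 3 Spectral Bundles and Conjugacy

For $s\in\mathbb C$ let $\delta_s\xi=(e^{\chi_1s}\xi_1,\dots,e^{\chi_ns}\xi_n)$. We call $m\cdot\chi$ the *weight* of the monomial $\xi^m$.

**Proposition 3.1.** *There is a measurable family of analytic diffeomorphisms $z_\theta:W_\theta\to\mathbb R^n$, $\theta\in X$, with $z_\theta(\theta)=0$, such that each map*

$$P^t_\theta=z_{\theta_t}\circ S^t\circ z_\theta^{-1},\qquad t\in\mathbb R,$$

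*extends to a polynomial automorphism of $\mathbb C^n$ commuting with all $\delta_s$.*

*Proof.* **Jets.** Fix an integer $q\ge|\chi_n|/a$. Identify real $q$-jets of functions at $\theta\in W_\theta$ with polynomials of degree at most $q$ in the chart, normed by the supremum on $\mathbb B$. Transport by the flow, $p\mapsto p\circ S^{-t}$, defines a multiplicative linear cocycle $T^t$ on jets. By (C2) it is uniformly bounded for $|t|\le1$.

The Oseledets theorem splits the jet space into the invariant subspaces

$$J_\rho(\theta)=\{p:|T^tp|\le e^{-\rho t+o(|t|)}\text{ as }t\to\pm\infty\},$$

and gives $\|(T^t|_{J_\rho})^{-1}\|=e^{\rho t+o(|t|)}$ when $J_\rho\neq0$.

The surjection $p\mapsto Dp(0)$ intertwines $T^t$ with the dual of $DG^t(0)$. It therefore maps each $J_\rho$ onto the corresponding Oseledets space. Choose measurably $p_i\in J_{\chi_i}(\theta)$ with independent differentials. These jets vanish at $0$, because $T^t$ preserves the value at $0$. The products $p^m$, $|m|\le q$, form a basis of the jets, and $p^m\in J_{m\cdot\chi}$. Hence $J_\rho$ is spanned by the $p^m$ of weight $\rho$.

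**Lifts.** Let $p\in J_\rho(\theta)$ with $\rho\ge\chi_n$. For $x$ in a set $O$ as in (C3), put $y_t=\kappa_{\theta_t}^{-1}S^tx$ and

$$\hat p(x)=\lim_{t\to\infty}(T^tp)(y_t).\tag{1}$$

For $0\le s\le1$, the function $(T^{t+s}p)\circ G^s_{\theta_t}-T^tp$ vanishes to order $q+1$ and is $O(|T^tp|)$ on $c\mathbb B$. Its value at $y_t$ is therefore at most $e^{|\chi_n|t-(q+1)at+o(t)}$, which decays exponentially. So (1) converges uniformly on $O$. The function $\hat p$ is analytic on $W_\theta$, has jet $p$, depends linearly on $p$, and satisfies $\widehat{T^tp}\circ S^t=\hat p$.

Put $z_\theta=(\hat p_1,\dots,\hat p_n)$. If $m\cdot\chi\ge\chi_n$, then $|m|\le q$, and the same estimate applied to $\prod_i(T^tp_i)^{m_i}-T^t(p^m)$ gives $\widehat{p^m}=z_\theta^m$. Thus the $i$-th component of $z_{\theta_t}\circ S^t$, being the lift of an element of $J_{\chi_i}(\theta)$, is a polynomial of weight $\chi_i$ in $z_\theta$. This defines $P^t_\theta$, commuting with $\delta_s$. Since $z_\theta$ is a local diffeomorphism at $\theta$, these maps form a cocycle. In particular they are automorphisms.

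**Globality.** Choose a set of positive measure on which $z_\theta\circ\kappa_\theta$ is uniformly bounded and holomorphic on a fixed ball, with uniformly invertible differential at $0$. On this set the maps are injective on a fixed smaller ball, whose image contains a fixed ball. Almost every $\theta$ visits the set at times $t_k\to\infty$.

By (C3), the identity $z_\theta=(P_\theta^{t_k})^{-1}\circ z_{\theta_{t_k}}\circ S^{t_k}$ shows that $z_\theta$ is an injective immersion on each compact set. Also $P_\theta^{t_k}\xi\to0$ for small $\xi$, and hence for every $\xi$ by commutation with $\delta_s$. For real $\xi$ and large $k$ we thus have $P_\theta^{t_k}\xi=z_{\theta_{t_k}}(x)$ for some $x\in W_{\theta_{t_k}}$. Then $\xi=z_\theta(S^{-t_k}x)$, so $z_\theta$ is onto. ∎

We now identify functions on $W_\theta$ with functions of $\xi=z_\theta(x)$.

**Definition 3.2.** The *spectral bundle* $E_\rho(\theta)$, $\rho\in\Lambda$, is the finite-dimensional complex span of the monomials of weight $\rho$. For an analytic observable $g$, the *spectral component* $\Pi_\rho g$ is the part of weight $\rho$ in the Taylor series of $g_\theta$ at $0$.

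By Proposition 3.1, $\Pi_\rho U^t=U^t\Pi_\rho$. The component $\Pi_0g$ is the on-attractor value $g_\theta(\theta)$.

## 4 Function Spaces with Lattice Spectrum

A *fibred space* is a direct integral $\int^\oplus H_\theta\,d\mu(\theta)$ of Hilbert spaces of functions on $W_\theta$ that contain the bundles $E_\rho(\theta)$ as measurable subbundles.

**Theorem 4.1.** *Let $\mathcal N$ be a complexification of $M$ on which $F$ is holomorphic, and let $v:\mathcal N\to[1,\infty)$ be continuous. There is a fibred space $\mathcal H$, whose elements are analytic on the whole of almost every $W_\theta$, with the following properties.*

*(a) It contains $L^2(\mu)$ and every holomorphic $f$ on $\mathcal N$ with $f/v$ bounded. The operators $U^t$, $t\ge0$, form a strongly continuous semigroup on it.*

*(b) Each $\Pi_\rho$ is bounded. There are a function $\eta(t)=o(|t|)$ and constants $C_\rho$ such that*

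$$\|U^t\Pi_\rho\|\le C_\rho e^{\rho t+C_\rho\eta(t)}\quad(t\in\mathbb R),$$

$$\Big\|U^t\Big(I-\sum_{\rho'>\rho}\Pi_{\rho'}\Big)\Big\|\le C_\rho e^{\rho t+C_\rho\eta(t)}\quad(t\ge0).$$

*(c) If $\mu$ is aperiodic and $t>0$, then*

$$\sigma(U^t)=\{0\}\cup\bigcup_{\rho\in\Lambda}\{\zeta:|\zeta|=e^{\rho t}\},\tag{2}$$

*and $\Pi_\rho$ is the Riesz projection of the circle of radius $e^{\rho t}$.*

For aperiodic $\mu$ the spectrum on $L^2(\mu)$ is the unit circle. So (2) is the product formula of [1],

$$\sigma(U^t)=\operatorname{cl}\big(\sigma(U^t|_{L^2(\mu)})\cdot e^{t\Lambda}\big),$$

with Lyapunov exponents in place of principal eigenvalues. Taking $v=e^{|x|}$ puts every polynomial in the state into $\mathcal H$. Any finite family of analytic observables $f_j$ is included by shrinking $\mathcal N$ and taking $v=1+\sum|f_j|$.

### 4.1 Construction of the space

**A gauge.** For $\xi\in\mathbb C^n$ define

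$$|\xi|_\theta=\max_i\ \sup\{|\hat p(\xi)|^{1/|\chi_i|}:p\in J_{\chi_i}(\theta),\ |p|\le1\}.$$

This function is continuous, vanishes only at $0$, and satisfies $|\delta_s\xi|_\theta=e^{-\operatorname{Re}s}|\xi|_\theta$. For $|t|\le1$, the ratio $|P_\theta^t\xi|_{\theta_t}/|\xi|_\theta$ is uniformly bounded above and below.

Choose $r_1\le1$ so that all the sets $\kappa_\theta(r_1\mathbb B)$ lie in one compact set $\mathcal N_0\subset\mathcal N$. Let $Y_\theta$ be the germ at $0$ of $(z_\theta\circ\kappa_\theta)^{-1}$. Let $r(\theta)>0$ be the supremum of those $r\le1$ for which $Y_\theta$ extends holomorphically to $\{|\xi|_\theta<r\}$ with values in $r_1\mathbb B$.

For $|\xi|_\theta=r(\theta)$, the function $e^{|\chi_1|s}Y_\theta(\delta_s\xi)$ is bounded in the right half-plane. The Phragmén–Lindelöf principle bounds it by $r_1$. Hence

$$|Y_\theta(\xi)|\le r_1\big(|\xi|_\theta/r(\theta)\big)^{|\chi_1|}\qquad\text{for }|\xi|_\theta<r(\theta).$$

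Now $Y_{\theta_t}=G^t_\theta\circ Y_\theta\circ(P^t_\theta)^{-1}$, and $|G_\theta^t(y)|\le|y|/c$ by the Schwarz lemma. It follows that $r(\theta_t)\ge r(\theta)/C$ for $|t|\le1$, with $C$ uniform. By Lemma 2.1, $\log r(\theta_t)=o(|t|)$.

**Lyapunov domains.** Apply Lemma 2.2 to

$$\phi(\theta,t)=t-\log r(\theta_t)+\max_i|\chi_i|^{-1}\log\|(T^t|_{J_{\chi_i}(\theta)})^{-1}\|=o(|t|).$$

Since $e^t|P_\theta^t\xi|_{\theta_t}/r(\theta_t)\le e^{\phi(\theta,t)}|\xi|_\theta$, the quantity

$$\ell_\theta(\xi)=C_0\operatorname*{ess\,sup}_{t\in\mathbb R}\ e^{t-\eta(t)}\,\frac{|P^t_\theta\xi|_{\theta_t}}{r(\theta_t)}$$

is finite on an invariant set of full measure. It is continuous in $\xi$, being a maximum of powers of norms of the functionals $p\mapsto\hat p(\xi)$. The bounds for $|t|\le1$ let us fix $C_0$ so that $\ell_\theta(\xi)\ge|\xi|_\theta/r(\theta)$. Subadditivity of $\eta$ gives, for all real $t$,

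$$\ell_\theta(\delta_s\xi)=e^{-\operatorname{Re}s}\ell_\theta(\xi),\qquad e^{-t-\eta(t)}\ell_\theta(\xi)\le\ell_{\theta_t}(P^t_\theta\xi)\le e^{-t+\eta(t)}\ell_\theta(\xi).\tag{3}$$

The bounded connected domains $D_\theta=\{\ell_\theta<1\}$ are forward invariant, and every orbit eventually enters them. The map $\Psi_\theta=\kappa_\theta\circ Y_\theta:D_\theta\to\mathcal N_0$ is holomorphic and equals $z_\theta^{-1}$ at real points. For $\xi\in D_\theta$, the curve $t\mapsto\Psi_{\theta_t}(P^t_\theta\xi)$, $t\ge0$, solves $\dot x=F(x)$. For short times this follows by analytic continuation from $\xi=0$, and for all times by iteration.

**The global domain.** Consider those $\xi$ for which $\dot x=F(x)$ has a solution $x_\xi(t)\in\mathcal N$, $t\ge0$, equal to $\Psi_{\theta_t}(P^t_\theta\xi)$ for large $t$. The solution is unique, the set of such $\xi$ is open, and $x_\xi(0)$ is holomorphic on it. Let $\Omega_\theta$ be its component containing $0$. Then

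$$D_\theta\cup\mathbb R^n\subset\Omega_\theta,\qquad P^t_\theta\Omega_\theta\subset\Omega_{\theta_t}\quad(t\ge0).$$

With $v_0=\max_{\mathcal N_0}v$, put

$$v_\theta(\xi)=\max\Big(1,\ \sup_{t\ge0}v(x_\xi(t))/v_0\Big).$$

This function is locally bounded, equals $1$ on $D_\theta$, and does not increase along orbits.

Let $\nu_\theta$ be Lebesgue measure on $\mathbb C^n$, normalized by $\nu_\theta(D_\theta)=1$, and let $\psi(u)=\max(u,0)^2$. We define $\mathcal H$ as the Hilbert space of measurable families of holomorphic functions $g_\theta$ on $\Omega_\theta$ such that $\int\|g_\theta\|_\theta^2\,d\mu<\infty$, where

$$\|g\|_\theta^2=\int_{\Omega_\theta}|g|^2\,v_\theta^{-2}\,e^{-\psi(\log\ell_\theta)}\,d\nu_\theta .$$

Since $\Omega_\theta$ is connected, $g_\theta$ is determined by its values on $W_\theta$.

### 4.2 Proof of Theorem 4.1

Write $\|\cdot\|_D$ for the norm of $L^2(D_\theta,\nu_\theta)$. Put $\gamma_0=2\sum|\chi_i|$ and $\gamma_\rho=\gamma_0+2|\rho|$. Scaling by $\delta_s$ gives, for $g\in E_\rho(\theta)$ and $h\ge0$,

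$$\int_{\mathbb C^n}|g|^2h(\log\ell_\theta)\,d\nu_\theta=\|g\|_D^2\int_{\mathbb R}\gamma_\rho e^{\gamma_\rho u}h(u)\,du.\tag{4}$$

Consequently $\|g\|_D\le\|g\|_\theta\le C_\rho\|g\|_D$ on $E_\rho(\theta)$, uniformly in $\theta$. The case $\rho=0$ also gives the inclusions in (a), because $|f(x_\xi(0))|\le Cv_\theta(\xi)$.

The maps $\delta_{is}$, $s\in\mathbb R$, preserve $\ell_\theta$ and $\nu_\theta$. They act unitarily on the Bergman space of $D_\theta$. The vectors representing the Taylor coefficients form a total set of eigenvectors, so this space is the orthogonal sum of the eigenspaces $E_\rho(\theta)$. The summands remain orthogonal for any bounded weight $h(\log\ell_\theta)$. In particular,

$$\|\Pi_\rho g\|_\theta\le C_\rho\|\Pi_\rho g\|_D\le C_\rho\|g\|_D\le C_\rho\|g\|_\theta .$$

A polynomial automorphism has constant Jacobian, so $(P^t_\theta)_*\nu_\theta=\Delta\,\nu_{\theta_t}$ for a number $\Delta$. By (3),

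$$\{\ell_{\theta_t}<e^{-t-\eta(t)}\}\subset P^t_\theta D_\theta\subset\{\ell_{\theta_t}<e^{-t+\eta(t)}\}.$$

The first inclusion gives $\Delta\le e^{\gamma_0(t+\eta(t))}$. The second, together with (4), gives for $g\in E_\rho(\theta_t)$ and all real $t$

$$\|g\circ P^t_\theta\|_D^2\le e^{2\rho t+(\gamma_0+\gamma_\rho)\eta(t)}\|g\|_D^2.\tag{5}$$

This proves the first estimate in (b).

For the second, let $t\ge0$ and $\tau=t-\eta(t)\ge0$. Let $g$ lie in the fibre over $\theta_t$, with $\Pi_{\rho'}g=0$ for all $\rho'>\rho$. Changing variables and using (3) and the monotonicity of $v_\theta$, we get

$$\|g\circ P^t_\theta\|_\theta^2\le e^{\gamma_0(t+\eta(t))}\int_{\Omega_{\theta_t}}|g|^2v_{\theta_t}^{-2}e^{-\psi(\tau+\log\ell_{\theta_t})}\,d\nu_{\theta_t}.\tag{6}$$

We split the integral into two parts. Outside $D_{\theta_t}$ we have $u=\log\ell_{\theta_t}\ge0$, and

$$\psi(\tau+u)\ge\psi(u)+\tau^2\ge\psi(u)+\gamma_\rho\tau-\gamma_\rho^2/4 .$$

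This part is therefore at most $C_\rho e^{-\gamma_\rho\tau}\|g\|^2_{\theta_t}$. By orthogonality and (4), the part over $D_{\theta_t}$ equals

$$\sum_{\rho'\le\rho}\|\Pi_{\rho'}g\|_D^2\int_0^\infty e^{-w}e^{-\psi(\tau-w/\gamma_{\rho'})}\,dw .$$

The last integral is nonincreasing in $\gamma_{\rho'}$. At $\rho'=\rho$ it is at most

$$e^{-\gamma_\rho\tau}\int_{\mathbb R}\gamma_\rho e^{\gamma_\rho u-\psi(u)}\,du=C_\rho e^{-\gamma_\rho\tau}.$$

Thus (6) is at most $C_\rho e^{2\rho t+(\gamma_0+\gamma_\rho)\eta(t)}\|g\|^2_{\theta_t}$. Integrating against the invariant measure $\mu$ proves (b).

Taking $\rho=0$ shows that $U^t$ is locally bounded. It is weakly measurable on a separable space, hence strongly continuous for $t>0$ [22, Theorem 10.2.3]. Each $U^s$ is injective, by the identity theorem. If $t_k\to0$ and $U^{t_k}g\to g'$ weakly, then $U^sg'=U^sg$, so $g'=g$. This gives weak continuity at $0$, which for a semigroup implies strong continuity. So (a) holds.

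By (b), the spectrum of $U^t$ on $\Pi_\rho\mathcal H$ lies on the circle of radius $e^{\rho t}$. On the invariant complement of the components with $\rho'>\rho$, the spectral radius is at most $e^{\rho t}$. Letting $\rho\to-\infty$ gives the inclusion $\subset$ in (2) and identifies the Riesz projections. The reverse inclusion is Proposition 4.3, whose proof uses only (5). ∎

**Remark 4.2.** Replacing $\Omega_\theta$ by $\mathbb C^n$ and $v_\theta$ by $1$ gives a space of entire functions with the same spectrum. In it the $\Pi_\rho$ are orthogonal and $U^tg=\sum_\rho U^t\Pi_\rho g$ converges in norm. This is the direct counterpart of the modulated Fock space of [1].

### 4.3 Minimality and operators of scalar type

**Proposition 4.3.** *Let $\mu$ be aperiodic and $t>0$. On every fibred space on which $U^t$ is bounded, its spectrum contains the set (2).*

*Proof.* Fix $\rho$, and denote the fibre norms of the given space by $\|\cdot\|'$. The fibre maps of $U^t$ are essentially bounded. Let $I(\theta)$ be the norm of the identity map from $(E_\rho(\theta),\|\cdot\|_D)$ to $(E_\rho(\theta),\|\cdot\|')$. By (5), $I(\theta)\le CI(\theta_t)$. Lemma 2.1 then gives $\log I(\theta_{kt})=o(|k|)$.

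Put $V=e^{-\rho t}U^t$, which is invertible on the fibres of $E_\rho$. By Egorov's theorem and (5), there are sets of measure arbitrarily close to $1$ such that every $\|\cdot\|_D$-bounded section $g$ of $E_\rho$ supported in one of them satisfies

$$\|V^kg\|\le e^{o(|k|)},\qquad k\to\pm\infty.\tag{7}$$

If $V$ had no spectrum on the unit circle, (7) would force both the contracting and the expanding part of $g$ to vanish. So $\sigma(U^t)$ meets the circle of radius $e^{\rho t}$.

It remains to prove invariance under rotation by any angle $\alpha$. By Rokhlin's lemma, for each $j$ there is a set met by almost every orbit of $S^t$, with return times at least $j$. On an excursion of length $l$ from this set, let $h$ take the values $e^{ik\alpha_l}$, $0\le k<l$, where $\alpha_l$ is the multiple of $2\pi/l$ nearest to $\alpha$. Then $|h\circ S^t/h-e^{i\alpha}|\le\pi/j$.

Multiplication by $h$ is unitary, and $h^{-1}U^th\to e^{i\alpha}U^t$ in norm as $j\to\infty$. At a point outside $\sigma(U^t)$ the resolvents of these conjugates all have the same norm. Hence $\sigma(e^{i\alpha}U^t)\subset\sigma(U^t)$. Finally, $0\in\sigma(U^t)$ because the spectrum is closed. ∎

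The spectral resolution in [1, §6] assumes an operator of scalar type. On a Hilbert space this means an operator similar to a normal one [23]. We can say exactly when this is possible.

**Proposition 4.4.** *Fix $t>0$. The operator $U^t$ is bounded and of scalar type on some fibred space if and only if the coordinates $z_\theta$ can be chosen so that, almost everywhere, $P^t_\theta=\delta_tO_\theta$ with $O_\theta$ an orthogonal matrix commuting with all $\delta_s$.*

*Proof.* In such coordinates, take the Fock space in each fibre. Then $U^t$ is an orthogonal sum of multiples of unitary operators, so it is normal.

Conversely, suppose $V=e^{-\rho t}U^t$ is similar to a normal operator. For a normal operator $V'$ we have $\|V'g\|^2\le\|g\|\,\|V'^2g\|$, so the logarithm of the norm is convex along an orbit. A convex function on $\mathbb Z$ that is at most $o(|k|)$ is constant. Hence the sections in (7), whose construction did not use aperiodicity, satisfy

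$$C^{-1}\|g\|\le\|V^kg\|\le C\|g\|,\qquad k\in\mathbb Z,$$

with $C$ independent of $g$. Restricting their supports shows that these bounds hold in almost every fibre.

Therefore $\sup_k\|V^kg\|'$ is a $V$-invariant norm on $E_\rho(\theta)$. The John ellipsoid of its real unit ball gives an invariant measurable inner product. In each $E_{\chi_i}$, the functions with zero differential at $\theta$ form an invariant subspace. Orthonormal bases of the orthogonal complements are the required coordinates. ∎

## 5 Spectral Expansion on Global Stable Manifolds

The series $\sum_\rho\Pi_\rho f$ converges near $\theta$, but in general not on all of $W_\theta$. We correct this with the weights

$$w_{\epsilon,Q}(\rho)=\frac1{\Gamma(1+\epsilon|\rho|)}\int_0^Qe^{-u}u^{\epsilon|\rho|}\,du\in(0,1).$$

**Theorem 5.1.** *Let $\theta\in X$, let $f$ be analytic on $W_\theta$, and let $K\subset W_\theta$ be compact.*

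*(a) For every sufficiently small $\epsilon>0$ there is $c_1>0$ such that, as $R\to\infty$,*

$$\sup_K\Big|f-\sum_{|\rho|\le R}w_{\epsilon,c_1R}(\rho)\,\Pi_\rho f\Big|=O(e^{-c_1R/2}).$$

*(b) For every function $\varphi(R)=o(R)$ there are weights $w_R(\rho)\in(0,1)$, depending only on $\varphi$, such that for every system and all $\theta$, $f$, $K$,*

$$\sup_K\Big|f-\sum_{|\rho|\le R}w_R(\rho)\,\Pi_\rho f\Big|=O(e^{-\varphi(R)}).$$

*If $f$ is analytic on $M$, both estimates hold with $U^tf$ and $U^t\Pi_\rho f$ in place of $f$ and $\Pi_\rho f$, uniformly for $t\ge0$.*

We begin with a scalar estimate.

**Lemma 5.2.** *Let $g$ be holomorphic near the half-strip $\operatorname{Re}s\ge-\beta$, $|\operatorname{Im}s|\le\beta$, with $|g|\le A$ there. Suppose that $g(s)=\sum_{\rho\in\Lambda}g_\rho e^{\rho s}$ for $\operatorname{Re}s\ge T\ge0$, with $\sum|g_\rho|e^{\rho T}\le A$. If $0<\epsilon\le\beta/\pi$ and $R\ge Q\epsilon^{-1}e^{2+T/\epsilon}$, then*

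$$\Big|g(0)-\sum_{|\rho|\le R}w_{\epsilon,Q}(\rho)g_\rho\Big|\le4Ae^{-Q/2}.$$

*Proof.* Let $H_r$ be the Hankel contour that comes from $-\infty$, circles $|\zeta|=r$ counterclockwise, and returns to $-\infty$. For $u>0$,

$$\frac{u^{\epsilon|\rho|}}{\Gamma(1+\epsilon|\rho|)}=\frac1{2\pi i}\int_{H_r}e^{u\zeta}\zeta^{\epsilon\rho}\,\frac{d\zeta}\zeta .$$

Take $r=e^{T/\epsilon}$, multiply by $g_\rho$, and sum. The sum under the integral is $g(\epsilon\log\zeta)$, so we may deform the contour to $H_{1/2}$. Integrating against $e^{-u}\,du$ over $[0,Q]$ gives

$$\sum_\rho w_{\epsilon,Q}(\rho)g_\rho=\frac1{2\pi i}\int_{H_{1/2}}\frac{1-e^{Q(\zeta-1)}}{\zeta(1-\zeta)}\,g(\epsilon\log\zeta)\,d\zeta .$$

All interchanges are justified by absolute convergence.

The term without the exponential equals $g(0)$, by the residue at $\zeta=1$ in the region outside the contour. On the contour $\operatorname{Re}\zeta\le1/2$, and $\int|d\zeta|/|\zeta(1-\zeta)|\le4\pi+2\log3$. So the other term is at most $3Ae^{-Q/2}$.

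For $|\rho|>R$, the inequality $\Gamma(1+x)\ge(x/e)^x$ gives

$$w_{\epsilon,Q}(\rho)\le\Big(\frac{eQ}{\epsilon|\rho|}\Big)^{\epsilon|\rho|}\le e^{-Q}e^{\rho T}.$$

The omitted terms therefore total at most $Ae^{-Q}$. ∎

*Proof of Theorem 5.1.* The set $\{\delta_s\xi:\xi\in z_\theta(K),\ s\ge-1\}\cup\{0\}$ is compact in $\mathbb R^n$. So $f$ is bounded and holomorphic on a complex neighborhood $O$ of it. For $\xi\in z_\theta(K)$, the function $g(s)=f(\delta_s\xi)$ satisfies Lemma 5.2 with $g_\rho=\Pi_\rho f(\xi)$. The constants $\beta$, $T$ and $A/\sup_O|f|$ can be chosen to depend only on $z_\theta(K)$ and $O$.

For (a), take $c_1=\epsilon e^{-2-T/\epsilon}$ and $Q=c_1R$. For (b), let $\epsilon=\epsilon(R)\to0$ so slowly that $Q=R\epsilon e^{-2-1/\epsilon^2}$ exceeds $2\varphi(R)$ for large $R$, and put $w_R=w_{\epsilon,Q}$. Eventually $\epsilon\le\beta/\pi$ and $T\le1/\epsilon$, so the lemma applies.

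If $f$ is analytic on $M$, then (C3) and compactness give one neighborhood $O$ on which all $U^tf$, $t\ge0$, are uniformly bounded. Since $\Pi_\rho U^t=U^t\Pi_\rho$, the last assertion follows. ∎

The rate in (b) cannot be made geometric, even with arbitrary coefficients and a ratio depending on $K$.

**Proposition 5.3.** *Let $n=1$. Suppose that $f_R\in\bigoplus_{|\rho|\le R}E_\rho(\theta)$, $R\in\mathbb N$, satisfy $\limsup_R\sup_K|f-f_R|^{1/R}<1$ for every compact $K\subset W_\theta$. Then $f\circ z_\theta^{-1}$ is entire.*

*Proof.* We use standard potential theory [24]. The polynomials $f_{R+1}-f_R$ have degree $O(R)$. Let $u$ be the upper regularization of $\limsup R^{-1}\log|f_{R+1}-f_R|$. The Bernstein–Walsh inequality shows that these functions are locally uniformly bounded above, and that $u\le Cg_k-c_k$. Here $g_k$ is the Green function of the complement of $[-k,k]$, $c_k>0$, and $C$ is independent of $k$.

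Since $g_k\to0$, we get $u\le0$ on $\mathbb C$. A subharmonic function on $\mathbb C$ that is bounded above is constant, and $u(0)<0$. By Hartogs' lemma, $f_R$ converges locally uniformly on $\mathbb C$. ∎

For example, take $\dot x=-x$ and $f=1/(1+x^2)$. The unweighted expansion diverges for $|x|\ge1$, and no single sequence of approximants converges geometrically on all compact sets.

## 6 Spectral Expansion for Limit Cycles and Quasiperiodic Attractors

Let $\mathcal A$ be an exponentially attracting analytic $d$-torus with basin $\mathcal B$, carrying the flow $\dot\theta=\omega$ with rationally independent frequencies. The cases $d=0,1$ are equilibria and limit cycles. We take $M=\mathcal B$ and $n=\operatorname{codim}\mathcal A$.

In tubular coordinates $(\vartheta,y)$, solutions starting in a small complex neighborhood of $\mathcal A$ satisfy $|y(t)|\le Ce^{-at}$ and $\dot\vartheta-\omega=O(|y|)$. So the asymptotic phase $\theta=\lim(\vartheta(t)-\omega t)$ is analytic, and the isochrons have uniform charts. We make two assumptions.

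**(R)** Near $\mathcal A$ there are analytic functions $y_1,\dots,y_n$, possibly complex-valued, that vanish on $\mathcal A$, are coordinates on the complexified isochrons, and satisfy $\dot y=By+O(|y|^2)$. Here $B$ is a constant Jordan matrix with eigenvalues $\lambda_j$, and $\operatorname{Re}\lambda_j=\chi_j$.

**(D)** For each of the finitely many pairs $(m,j)$ with $|m|\ge2$ and $m\cdot\chi=\chi_j$, the nonzero numbers $ik\cdot\omega+m\cdot\lambda-\lambda_j$ have modulus at least $e^{-o(|k|)}$.

For $d\le1$ both always hold, with (R) given by Floquet theory when $d=1$. Under the Diophantine and full spectrum hypotheses of [1, §9], (R) holds on a finite cover with real $\lambda_j$ [25], and (D) follows. Put $\lambda_{m,k}=m\cdot\lambda+ik\cdot\omega$.

**Theorem 6.1.** *Assume (R) and (D). There are analytic functions $z_1,\dots,z_n$ on $\mathcal B$ such that each $e^{ik\cdot\theta}z^m$ is a generalized Koopman eigenfunction at $\lambda_{m,k}$. Every analytic $f$ on $\mathcal B$ has constant Koopman modes $f_{m,k}$ with*

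$$U^tf=\lim_{R\to\infty}\sum_{|m\cdot\chi|\le R}w_R(m\cdot\chi)\sum_{k\in\mathbb Z^d}f_{m,k}\,U^t\big(e^{ik\cdot\theta}z^m\big).\tag{8}$$

*The inner sums converge absolutely. The rates of Theorem 5.1 hold uniformly on compact subsets of $\mathcal B$ and for $t\ge0$. On $\mathcal H$, for $t>0$,*

$$\sigma(U^t)=\{0\}\cup\operatorname{cl}\{e^{\lambda_{m,k}t}:m\in\mathbb N^n,\ k\in\mathbb Z^d\}.$$

*Proof.* Let $L=F\cdot\nabla$. Perform the Poincaré–Dulac substitutions $y\mapsto y+h(\theta,y)$ through degree $q$. On the $k$-th Fourier mode, the homological operator is $ik\cdot\omega$ plus a fixed matrix with eigenvalues $m\cdot\lambda-\lambda_j$. By (D), its inverse on the nonresonant generalized eigenspaces has norm at most $e^{o(|k|)}$. Each substitution is therefore analytic, and we obtain coordinates $p_j$ with

$$Lp_j=\sum_{\lambda_{m,k}=\lambda_j}c_{j,m,k}\,e^{ik\cdot\theta}p^m+O(|y|^{q+1}).$$

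The jets $e^{ik\cdot\theta}p^m$ with $\lambda_{m,k}=\lambda_j$ span a finite-dimensional $L$-invariant space. On it $L-\lambda_j$ is nilpotent, because the nonlinear terms raise the degree and the linear terms come from the nilpotent part of $B$. Thus $T^tp_j=e^{-tL}p_j$ is $e^{-\lambda_jt}$ times a polynomial in $t$. It follows that $p_j\in J_{\chi_j}(\theta)\otimes\mathbb C$ for every $\theta$.

The limit (1) now converges uniformly on a complex neighborhood of $\mathcal A$. Hence $z_j=\hat p_j$ is analytic on $\mathcal B$ and is annihilated by a power of $L-\lambda_j$. By the Leibniz rule, $e^{ik\cdot\theta}z^m$ is annihilated by a power of $L-\lambda_{m,k}$.

Proposition 3.1 holds here for every $\theta$, since all its estimates are uniform. Locally in $\theta$, we may choose its real coordinates among the real and imaginary parts of the $z_j$. Together with $\theta$ they form analytic coordinates on $\mathcal B$. So the constants in Theorem 5.1 are locally uniform in $\theta$. Also $\Pi_\rho f=\sum_{m\cdot\chi=\rho}f_m(\theta)z^m$ with $f_m$ analytic. Expanding $f_m$ in a Fourier series gives (8).

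For $d\ge2$ the stated spectrum is the set (2). For $d\le1$, estimate (5) over one period shows that the norm of $\Pi_\rho\mathcal H$ is equivalent to the $L^2$ norm of the coefficients $f_m$. In these coefficients $U^t$ is a finite triangular operator matrix. Its diagonal entries are $e^{m\cdot\lambda t}$ times the rotation of $L^2(\mathbb T^d)$. Its spectrum is therefore the closure of its eigenvalues $e^{\lambda_{m,k}t}$, and Theorem 4.1(b) completes the proof. ∎

**Remark 6.2.** Without resonances or Jordan blocks, $U^t$ multiplies each term of (8) by $e^{\lambda_{m,k}t}$, as in [1]. Otherwise polynomial factors in $t$ appear. If $f$ is analytic only along isochrons, with Taylor coefficients in $L^2(\mathbb T^d)$, then the inner sums converge in $L^2$ and the outer limit holds on almost every isochron. If (R) or (D) fails, Theorems 4.1 and 5.1 still apply.

## 7 An Attractor without Principal Eigenfunctions

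Let $\mathcal A$ be the suspension, with roof $1$, of a hyperbolic automorphism of $\mathbb T^2$ with eigenvalues $e^{\pm h}$, $h>0$. Let $\mu$ be normalized volume. On $\mathcal A\times\mathbb R$, add to the suspension flow the equation

$$\dot y=A(\theta)y,$$

where $A<-h$ is analytic. Then $\mathcal A\times\{0\}$ is a normally hyperbolic global attractor, and the system is already skew-linear. Choose $A$ so that its average $A_*$ over some closed orbit exceeds $\chi=\int A\,d\mu$. Here $\Lambda=\chi\mathbb N$ and $E_{m\chi}=\mathbb Cy^m$.

The function $\int_0^1A(\theta_s)\,ds$ is not measurably cohomologous to a constant under $S^1$. Indeed, by Lemma 2.1 that constant would be $\chi$. Livšic's theorem [26] says that a Hölder function which is a measurable coboundary for a hyperbolic toral automorphism sums to zero over every periodic orbit. Applied on almost every torus of the suspension, it would give $A_*=\chi$.

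This has three consequences.

1. *There are no off-attractor eigenfunctions.* Suppose $\sum_m b_m(\theta)y^m$ is an eigenfunction with measurable coefficients and $b_m\not\equiv0$ for some $m\ge1$. By ergodicity $b_m\ne0$ almost everywhere, and $m^{-1}\log|b_m|$ solves the cohomological equation just excluded.

2. *No fibred space makes $U^1$ an operator of scalar type.* This follows from Proposition 4.4, by the same equation.

3. *The lattice formula fails on the tensor product of $L^2(\mu)$ with the Fock space in $y$.* On the reducing subspace $L^2(\mu)y$, we have $\|U^t\|=\max_\theta\exp\int_0^tA(\theta_s)\,ds$. The spectral radius of $U^1$ there lies in $[e^{A_*},1)$, strictly between the first two lattice circles.

Theorem 4.1 nevertheless gives a space, containing any prescribed analytic observables, on which the spectrum of $U^1$ consists exactly of $0$ and the circles of radii $e^{m\chi}$.

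## 8 Conclusions

The lattice structure of the Koopman spectrum does not depend on the existence of eigenfunctions. For every aperiodic ergodic measure with stable directions, the stable Lyapunov exponents generate the smallest spectrum possible on a fibred space. That spectrum is attained on a space of globally defined analytic observables. Explicit weights recover each such observable from its spectral components on the whole stable manifold.

In this generality the expansion holds for almost every base point, locally uniformly along its stable manifold. We do not claim that it converges in the norm of $\mathcal H$. Section 7 shows that finite-dimensional bundles must replace eigenfunctions, and that the norm must be adapted to the dynamics. For equilibria, limit cycles and tori satisfying (R) and (D), the bundles split into generalized eigenfunctions and the convergence is locally uniform on the whole basin.
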